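\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CE}{\mathcal E}
\newcommand{\eps}{\boldsymbol\varepsilon}
\newcommand{\Ba}{\mathbf a}
\newcommand{\BA}{\mathbf A}
\newcommand{\BI}{\mathbf I}
\newcommand{\BM}{\mathbf M}
\newcommand{\ii}{\mathrm i}
\newcommand{\md}{\mathrm d}
\newcommand{\HS}{\eta_{\mathrm{HS}}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip\noindent}

\title{Broadband quasistatic passive cloaking:\\ optimal bounds and cloaks that approach them}
\author{Claude}
\date{Autonomous unpublished manuscript}

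\begin{document}
\maketitle

\begin{abstract}
How small can a passive cloak make the signature of a dielectric obstacle over a whole frequency interval $[\omega_-,\omega_+]$? Cassier, Milton and Welters recently gave a lower bound for the quasistatic problem in which the observer measures the Dirichlet-to-Neumann (DtN) map. Their bound depends on the interval, the volume fraction $\theta$ of the obstacle and its relative permittivity $\varepsilon$. We find the optimal bound in terms of these parameters: in dimension $d$, the infimum of the relative error of the DtN map is
\[
\frac{\omega_+-\omega_-}{\omega_++\omega_-}\cdot\frac{d\,\theta(\varepsilon-1)}{d+(1-\theta)(\varepsilon-1)} .
\]
We then treat a prescribed obstacle in dimension $d\ge3$. We find the exact optimum for any single measurement, and for all affine measurements together. For the full DtN map we prove that the optimum lies between $\beta\tau$ and $\beta\min\{1+\tau,C\tau\}$, where $\beta$ is the first factor above and $\tau$ is the error without a cloak. We show by an example that it need not equal $\beta\tau$. The lower bounds need no continuity or coercivity at real frequencies, and have a version for lossy dispersive obstacles.
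\end{abstract}

\noindent\textbf{Keywords:} Passive cloaking, quasistatics, Dirichlet-to-Neumann operators, Stieltjes functions, Hashin--Shtrikman bounds, neutral inclusions, nonlocal homogenization.

\section{Introduction}

\subsection{Motivations and state of the art}

At a single frequency, an object can be hidden by a coating that cancels its scattering \cite{AE} or by a medium obtained from a change of variables \cite{GLU,PSS}. Over an interval of frequencies, the dispersion of passive materials limits what such devices can do. Quantitative limits have been obtained for transformation cloaks \cite{Has}, through circuit analogies \cite{MA}, and numerically by convex relaxation \cite{Str}. The tutorial \cite{MM} surveys the subject.

In the quasistatic regime, Cassier and Milton \cite{CM} applied sum rules for Herglotz functions \cite{BLG} to the polarizability tensor of an arbitrary passive device. Cassier, Milton and Welters \cite{CMW} carried this approach over to the near field, where the data are the DtN map. Their bounds are explicit in the frequency interval and in the volume and permittivity of the obstacle, and are the best we know of for this problem. They do not say whether any actual cloak comes close to them. The purpose of this paper is to improve them until they are optimal, and to prove optimality by constructing cloaks.

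Several ingredients come from earlier work. The factor $\beta$ below, and the dispersion law that attains it, were found by Lind-Johansen, Seip and Skaar \cite{LSS}, who minimized the uniform distance from a passive susceptibility to a negative constant. We need a stronger form of their inequality, which we prove by another method. The static estimate that we use is the Hashin--Shtrikman bound \cite{HS}, in the form for bounded bodies due to Milton \cite{Mil}; see also \cite{KM}. Our first construction modifies the coated sphere assemblage of \cite{HS}. The second uses thin fibres to create nonlocal interactions, following Camar-Eddine and Seppecher \cite{CS}. The role of a boundary layer in the norm convergence of DtN maps was studied in \cite{FKR}.

\subsection{Synopsis of the main results}

The device fills a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$. All permittivities are relative to that of the vacuum. The obstacle is a measurable set $\CO$ of volume $\theta|\Omega|$, $0<\theta<1$, with a bounded real symmetric permittivity $\eps_{\rm ob}(x)\ge\varepsilon\BI$, where $\varepsilon>1$. A passive cloak fills $\Omega\setminus\CO$. The permittivity of the device is $\eps(x,\omega)$. That of the bare obstacle is $\eps_\infty$, equal to $\eps_{\rm ob}$ in $\CO$ and to $\BI$ elsewhere. Write $\Lambda_\Ba(V)$ for the quadratic form of the DtN map of a medium $\Ba$ at a surface potential $V$, and set
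\[
G(V)=\Lambda_\BI(V),\qquad F_V(\omega)=\Lambda_{\eps(\cdot,\omega)}(V)-G(V),\qquad D(V)=\Lambda_{\eps_\infty}(V)-G(V).
\]
With $\|\cdot\|_\infty$ the norm of $L^\infty(\omega_-,\omega_+)$, $0<\omega_-<\omega_+$, the errors with and without the cloak are
\[
\eta=\sup_V\frac{\|F_V\|_\infty}{G(V)},\qquad \tau=\sup_V\frac{D(V)}{G(V)},
\]
the suprema being over nonconstant $V$. Thus $\eta$ is the smallest tolerance with which approximate cloaking, as defined in \cite{CMW}, holds throughout the interval.

For general passive cloaks, the main inequality of \cite[Theorem 2]{CMW} is
\begin{equation}\label{old1}
\|\omega^2F_V\|_\infty\ge\tfrac14(\omega_+^2-\omega_-^2)\,D(V).
\end{equation}
Combined with the lower bound given there for $D(V)$ when $V$ is affine, it yields
\begin{equation}\label{old2}
\eta\ge\frac{\omega_+^2-\omega_-^2}{4\omega_+^2}\cdot\frac{\theta(\varepsilon-1)}{1+(1-\theta)(\varepsilon-1)}.
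\end{equation}
Our results are expressed through
\[
\beta=\frac{\omega_+-\omega_-}{\omega_++\omega_-},\qquad \HS(\theta)=\frac{d\,\theta(\varepsilon-1)}{d+(1-\theta)(\varepsilon-1)}.
\]
Passive and regular devices are defined in Sec.~\ref{sec:form}. Passivity is weaker than the hypotheses of \cite{CMW}, while regular devices satisfy all of them. Every lower bound below holds for passive devices, and every upper bound is proved with regular ones.

\begin{Thm}[The optimal bound]\label{T1}
Fix $\Omega$, $\theta$, $\varepsilon$ and $\omega_\pm$. The infimum of $\eta$ over all passive devices is
\[
\inf\eta=\beta\,\HS(\theta).
\]
It is approached by regular devices whose obstacle is a finite union of balls of permittivity $\varepsilon$, compactly contained in $\Omega$.
\end{Thm}

This value always exceeds the right side of \eqref{old2}, by a factor that can be arbitrarily close to $4d$. For $d=3$, $\varepsilon=10$, $\theta=0.1$ and a band of one octave, \eqref{old2} gives $\eta\ge0.0185$, whereas the optimal value is $0.0811$.

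The next theorem strengthens \eqref{old1} for each measurement. Let $\nu$ be the arcsine probability measure on $[\omega_-^2,\omega_+^2]$, regarded also as a measure in the variable $\omega$.

\begin{Thm}[One measurement]\label{T2}
For every passive device and every real $V$ (or complex $V$, if the device is reciprocal),
\begin{equation}\label{gm}
\|F_V\|_\infty\ \ge\ \exp\int\log|F_V|\,\md\nu\ \ge\ \beta\,D(V).
\end{equation}
\end{Thm}

Since $\exp\int\log\omega^2\,\md\nu=\frac14(\omega_++\omega_-)^2$, it follows that \eqref{old1} remains true with the maximum replaced by a geometric mean. Theorem \ref{Tdisp} gives a bound of the same kind for lossy dispersive obstacles.

In Theorem \ref{T1} the shape of the obstacle is free. For a prescribed obstacle, let $\eta_*$ be the infimum of $\eta$ over all passive cloaks. Theorem \ref{T2} gives $\eta_*\ge\beta\tau$, and it is natural to ask whether equality holds.

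\begin{Thm}[A prescribed obstacle]\label{T3}
Let $d\ge3$, let $\partial\Omega$ be smooth and connected, and let $\overline\CO\subset\Omega$.
\begin{itemize}
\item[(a)] For every real $V$, the infimum of $\|F_V\|_\infty$ over all passive cloaks is $\beta D(V)$. A single sequence of cloaks approaches this value for all affine $V$ at once.
\item[(b)] With $C$ depending only on $\Omega$ and on $\operatorname{dist}(\CO,\partial\Omega)$,
\[
\beta\tau\le\eta_*\le\beta\min\{1+\tau,\;C\tau\}.
\]
\item[(c)] For every frequency interval there are $\Omega\subset\R^3$ and an isotropic obstacle, satisfying the hypotheses above, for which $\eta_*>\beta\tau$.
\end{itemize}
\end{Thm}

So $\eta_*$ is always of the order of the relative bandwidth, and $\eta_*/(\beta\tau)\to1$ as $\tau\to\infty$, but the identity $\eta_*=\beta\tau$ is false in general. We do not have an exact formula for $\eta_*$, and we do not know whether the identity holds when $\Omega$ is a ball. The cloaks of Theorem \ref{T3} use very high contrasts and are not proposed as practical designs.

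\subsection{Outline of the paper}

Sections \ref{sec:prel} and \ref{sec:form} fix the notation and the assumptions. Sec.~\ref{sec:ext} solves an extremal problem for Stieltjes functions, from which Sec.~\ref{sec:low} derives the lower bounds. Sec.~\ref{sec:opt} completes the proof of Theorem \ref{T1}, and Sec.~\ref{sec:fix} proves Theorem \ref{T3}. The construction with thin wires is in the Appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Notations and conventions}

We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$ and $\C^+$ for the open upper half-plane. A bounded matrix field $\Ba$ is coercive if $\operatorname{Re}[e^{\ii\gamma}\Ba(x)E\cdot\overline E]\ge c|E|^2$ for some $\gamma\in\R$, $c>0$, all $E\in\C^d$ and a.e.\ $x$. For $V,W\in H^{1/2}(\partial\Omega)$ we then put
\[
\Lambda_\Ba(V,W)=\int_\Omega\Ba\nabla u\cdot\overline{\nabla w}\,\md x,\qquad \Lambda_\Ba(V)=\Lambda_\Ba(V,V).
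\]
Here $u\in H^1(\Omega)$ solves $\nabla\cdot\Ba\nabla u=0$ with trace $V$, and $w\in H^1(\Omega)$ is any function with trace $W$. For real symmetric positive $\Ba$, the function $u$ minimizes the energy among functions with trace $V$ (the Dirichlet principle). The harmonic extension of $V$ is $u_V$, so that $G(V)=\|\nabla u_V\|_2^2$. For a form $B$ that vanishes when either argument is constant, we set $\|B\|_G=\sup|B(V)|/G(V)$.

If $\Ba\ge\BI$ and $\BA\ge0$ are real symmetric and $s\in\C\setminus(-\infty,0]$, then
\begin{equation}\label{sector}
\Ba+s\BA\ \text{ is coercive with }\ c=\cos(\tfrac12\arg s),
\end{equation}
however large $\BA$ is. To see this, take $\gamma=-\frac12\arg s$.

Let $\rho(x)=\operatorname{dist}(x,\partial\Omega)$. For $0<\delta<1/4$ define $\chi_\delta=\min\{1,[1+\delta\log(\rho/\delta)]_+\}$. This Lipschitz function has compact support in $\Omega$, equals $1$ where $\rho\ge\delta$, and satisfies $|\nabla\chi_\delta|\le\delta/\rho$. Hardy's inequality on Lipschitz domains gives
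\begin{equation}\label{hardy}
\|v\nabla\chi_\delta\|_2\le C\delta\|\nabla v\|_2,\qquad v\in H^1_0(\Omega).
\end{equation}

\subsection{Herglotz and Stieltjes functions}

A Herglotz function is an analytic function on $\C^+$ with nonnegative imaginary part. It has nontangential boundary values almost everywhere on $\R$. Let $\CS$ be the class of functions
\[
S(z)=\alpha+\int_{[0,\infty)}\frac{\md m(\xi)}{\xi-z},\qquad z\in\C\setminus[0,\infty),
\]
with $\alpha=S(-\infty)\ge0$, $m\ge0$ and $\int(1+\xi)^{-1}\md m<\infty$. These are the Stieltjes functions of $-z$. Their values on the positive axis are always taken from above. A nonzero $S\in\CS$ is positive on $(-\infty,0)$ and has the exponential representation (see \cite{GT})
\begin{equation}\label{exp}
\log S(z)=\log S(t)+\int_0^\infty\Big(\frac1{\xi-z}-\frac1{\xi-t}\Big)\varphi(\xi)\,\md\xi,\qquad t<0,
\end{equation}
where $\varphi=\frac1\pi\arg S\in[0,1]$ almost everywhere.

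\section{Formulation of the cloaking problem}\label{sec:form}

\subsection{The assumptions on the permittivity}

\begin{Def}
A device is \emph{passive} if the following hold.
\begin{itemize}
\item[P1] For a.e.\ $x$, $\omega\mapsto\omega\,\eps(x,\omega)E\cdot\overline E$ is a Herglotz function for every $E\in\C^d$, and $\eps(x,-\overline\omega)=\overline{\eps(x,\omega)}$.
\item[P2] As $y\to+\infty$, $\eps(x,\ii y)$ tends to $\BI$ in the cloak and to a matrix $\ge\BI$ in the obstacle.
\item[P3] The norm of $\eps(\cdot,\omega)$ in $L^\infty(\Omega)$ is locally bounded on $\C^+$.
\end{itemize}
It is \emph{reciprocal} if $\eps=\eps^\top$. It is \emph{regular} if it is passive and reciprocal, and if $\eps$ extends continuously to $[\omega_-,\omega_+]$, is uniformly bounded and coercive near this interval, and is bounded at $\ii y$ for large $y$.
\end{Def}

Except where a dispersive obstacle is explicitly allowed, $\eps(x,\omega)=\eps_{\rm ob}(x)$ in $\CO$. Regular devices satisfy hypotheses H1--H7 of \cite{CMW}. For a device that is only passive, $F_V$ is defined on the interval by its boundary values, that is, by limiting absorption. Lossless cloaks with negative permittivity are therefore covered.

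\subsection{A Stieltjes function attached to a measurement}

Let $\eps_y$ be the symmetric part of the real matrix $\eps(\cdot,\ii y)$ in $\CO$, and $\BI$ elsewhere. Put $D_y=\Lambda_{\eps_y}-G$. For a nondispersive obstacle, $D_y=D$. Apart from the comparison with $D_y$, the next lemma is from \cite[Sec.~7]{CMW}. We recall the argument to show that P1--P3 suffice.

\begin{Lem}\label{Lst}
Let the device be passive, with a possibly dispersive obstacle. Then $\omega F_V(\omega)$ is a Herglotz function. If $V$ is real or the device is reciprocal, then $F_V(\omega)=S_V(\omega^2)$ with $S_V\in\CS$, and $F_V(\ii y)\ge D_y(V)$ for all $y>0$.
\end{Lem}

\begin{proof}
By P1, P2 and the Herglotz representation, $\operatorname{Im}[\omega\eps E\cdot\overline E]\ge\operatorname{Im}\omega\,|E|^2$ on $\C^+$. Together with P3, this shows that $F_V$ is well defined and analytic there. If $u$ is the solution with trace $V$, then
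\[
\operatorname{Im}[\omega F_V(\omega)]\ge\operatorname{Im}\omega\,\big(\|\nabla u\|_2^2-G(V)\big)\ge0 .
\]
For real $V$, P1 gives $F_V(-\overline\omega)=\overline{F_V(\omega)}$. The measure $m$ representing $\omega F_V$ is then even, and $F_V(\omega)=\alpha+\int_\R(\xi^2-\omega^2)^{-1}\md m(\xi)$ with $\alpha\ge0$. Hence $S_V\in\CS$. At $\omega=\ii y$ the solution $u$ is real and the symmetric part of $\eps$ is at least $\eps_y$. So $\Lambda_{\eps(\cdot,\ii y)}(V)\ge\int\eps_y\nabla u\cdot\nabla u\ge\Lambda_{\eps_y}(V)$. In the reciprocal case, use $F_{V_1+\ii V_2}=F_{V_1}+F_{V_2}$ for real $V_1,V_2$.
\end{proof}

\section{An extremal problem for Stieltjes functions}\label{sec:ext}

Put $z_\pm=\omega_\pm^2$. With principal square roots, define
\begin{equation}\label{f}
f(z)=\frac{\big(\omega_-\sqrt{z_+-z}+\omega_+\sqrt{z_--z}\,\big)^2}{-z\,(\omega_++\omega_-)^2},\qquad R(z)=\sqrt{z_--z}\,\sqrt{z_+-z}.
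\end{equation}
The function $f$ tends to $1$ at infinity and has a simple pole at $0$ with negative residue. It is negative on $(0,z_-)$, positive on $(z_+,\infty)$, and has positive imaginary part on $(z_-,z_+)$. Cauchy's formula thus gives $f\in\CS$. For $x\in[z_-,z_+]$,
\[
|f(x)|=\frac{z_-(z_+-x)+z_+(x-z_-)}{x(\omega_++\omega_-)^2}=\beta .
\]
The function $R$ is positive on $(-\infty,z_-)$, purely imaginary on $(z_-,z_+)$ and negative on $(z_+,\infty)$. The arcsine measure $\md\nu=\md x/(\pi|R(x)|)$ satisfies $\int(x-z)^{-1}\md\nu(x)=1/R(z)$.

\begin{Pro}\label{Pext}
Let $S\in\CS$ be nonzero.
\begin{itemize}
\item[(i)] $\exp\int\log|S|\,\md\nu\ge\beta\,S(-\infty)$.
\item[(ii)] Suppose $|S|\le\beta m$ a.e.\ on $[z_-,z_+]$, for a constant $m$. Then $\Delta(t)=\log\big(mf(t)/S(t)\big)$ satisfies
\begin{equation}\label{harnack}
0\le\Delta(t)\le C_t\,\Delta(t')\qquad\text{for all }t,t'<0,
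\end{equation}
where $C_t=R(t)\max\{1/R(0),1/|t|\}$.
\end{itemize}
\end{Pro}

\begin{proof}
For $t<0$ let $\md\nu_t=R(t)(x-t)^{-1}\md\nu$, a probability measure. By partial fractions,
\[
\int\frac{\md\nu_t(x)}{w-x}-\frac1{w-t}=-\frac{R(t)}{(w-t)R(w)},\qquad w\notin\R .
\]
Take $z=x+\ii\epsilon$ in \eqref{exp}, integrate the real part against $\nu_t$, and let $\epsilon\to0$. On the left, $\log|S(x+\ii\epsilon)|$ converges in $L^3(z_-,z_+)$ by M.~Riesz's theorem, since $\varphi$ is bounded, and the density of $\nu_t$ is in $L^{3/2}$. On the right, dominated convergence applies because $|R(\xi-\ii\epsilon)|\ge|R(\xi)|$. We obtain
\[
\int\log|S|\,\md\nu_t=\log S(t)-\int_0^{z_-}\frac{R(t)\,\varphi(\xi)\,\md\xi}{(\xi-t)|R(\xi)|}+\int_{z_+}^\infty\frac{R(t)\,\varphi(\xi)\,\md\xi}{(\xi-t)|R(\xi)|}.
\]
For $S=f$ we have $\varphi=1$ on $(0,z_-)$ and $\varphi=0$ on $(z_+,\infty)$. Subtracting that case gives
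\begin{equation}\label{ident}
\int\log\frac{|S|}\beta\,\md\nu_t-\log\frac{S(t)}{f(t)}=R(t)\left[\int_0^{z_-}\frac{(1-\varphi)\,\md\xi}{(\xi-t)|R(\xi)|}+\int_{z_+}^\infty\frac{\varphi\,\md\xi}{(\xi-t)|R(\xi)|}\right]\ge0 .
\end{equation}
As $t\to-\infty$, $f(t)\to1$ and $\md\nu_t/\md\nu\to1$ uniformly. This proves (i).

For (ii), add $\int\log(\beta m/|S|)\,\md\nu_t\ge0$ to both sides of \eqref{ident}. The result is
\[
\Delta(t)=R(t)\int_0^\infty\frac{\md\mu(\xi)}{\xi-t}
\]
with a measure $\mu\ge0$ that does not depend on $t$. Now use $(\xi-t')/(\xi-t)\le\max\{1,t'/t\}$ and $R(t')\ge\max\{R(0),|t'|\}$.
\end{proof}

\section{Quantitative bounds on passive cloaking}\label{sec:low}

\subsection{Bounds for one measurement}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{Lst}, $S_V(-\infty)\ge D(V)$. Apply Proposition \ref{Pext}(i). The case $S_V=0$ is trivial.
\end{proof}

Dispersive obstacles are treated in \cite[Sec.~8.5]{CMW} when both the obstacle and the cloak are lossless. Neither restriction is needed in the following bound.

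\begin{Thm}\label{Tdisp}
For every passive device, with a possibly lossy and dispersive obstacle, and every real $V$,
\[
\|F_V\|_\infty\ge\beta\,\sup_{y>0}\frac{D_y(V)}{f(-y^2)} .
\]
The right side does not depend on the cloak. It is positive for some affine $V$ unless $\eps_y=\BI$ a.e.\ for every $y$.
\end{Thm}

\begin{proof}
Combine Lemma \ref{Lst} with $\Delta(-y^2)\ge0$. If $u$ solves the problem for $\eps_y$, then
\[
D_y(V)=\|\nabla(u-u_V)\|_2^2+\int(\eps_y-\BI)\nabla u\cdot\nabla u .
\]
This vanishes for all affine $V$ only if $\eps_y=\BI$.
\end{proof}

\subsection{The bound in terms of volume and permittivity}

The following is a consequence of the trace bound of \cite{Mil,KM}. We include a short proof.

\begin{Lem}\label{LHS}
$\sum_{i=1}^dD(x_i)\ge d\,|\Omega|\,\HS(\theta)$.
\end{Lem}

\begin{proof}
Let $U_i=x_i+W_i$ be the solution for $\eps_\infty$ with trace $x_i$, so that $W=(W_i)\in H_0^1(\Omega)^d$. Then
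\begin{equation}\label{trace}
\sum_iD(x_i)=\|\nabla W\|_2^2+\sum_i\int_\CO(\eps_{\rm ob}-\BI)\nabla U_i\cdot\nabla U_i .
\end{equation}
For real $\lambda$ we have $(\varepsilon-1)|\nabla U_i|^2\ge2\lambda\,\partial_iU_i-\lambda^2/(\varepsilon-1)$. Also $\|\nabla W\|_2\ge\|\nabla\cdot W\|_2$ and $\int_\Omega\nabla\cdot W=0$. Hence \eqref{trace} is at least
\[
\|\nabla\cdot W\|_2^2+2\lambda\int_\Omega(1_\CO-\theta)\nabla\cdot W+d\theta|\Omega|\Big(2\lambda-\frac{\lambda^2}{\varepsilon-1}\Big)
\ge\theta|\Omega|\Big[2d\lambda-\lambda^2\Big(\frac d{\varepsilon-1}+1-\theta\Big)\Big].
\]
Maximize over $\lambda$.
\end{proof}

Since $G(x_i)=|\Omega|$, Theorem \ref{T2} and Lemma \ref{LHS} give
\begin{equation}\label{lower}
\eta\ge\beta\tau\ge\beta\,\HS(\theta).
\end{equation}
These are the lower bounds in Theorems \ref{T1} and \ref{T3}.

\begin{Rem}
Absorption is necessary to approach these bounds. For a regular cloak that is lossless on the interval, $\omega^2(F_V(\omega)-D(V))$ is nondecreasing \cite[Sec.~8.3]{CMW}. Comparing its values at the endpoints gives $\eta\ge2\beta\tau/(1+\beta^2)$.
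\end{Rem}

\section{Cloaks that approach the optimal bound}\label{sec:opt}

\subsection{The dispersion law}\label{sec:law}

Let $\tilde f$ and $\tilde\beta$ be defined like $f$ and $\beta$, for a slightly larger interval that contains $[\omega_-,\omega_+]$ in its interior. We can make $\tilde\beta$ as close to $\beta$ as we wish. Put $s(\omega)=\tilde f(\omega^2)-1$. On $[\omega_-,\omega_+]$ this function takes its values in a compact set $\Sigma\subset\C^+$, and
\begin{equation}\label{mod}
|1+s(\omega)|=\tilde\beta .
\end{equation}
All our devices have the form
\begin{equation}\label{device}
\eps(x,\omega)=\eps_\infty(x)+s(\omega)\BA_1(x)+\frac{\xi}{\xi-\omega^2}\,\BA_2(x),
\end{equation}
where $\xi>\omega_+^2$ and $\BA_1,\BA_2\ge0$ are bounded, real symmetric and zero on $\CO$.

Such a device is regular. Indeed, both scalar factors are of the form $S(\omega^2)$ with $S\in\CS$ and $S(-\infty)=0$, which gives P1--P3. Near the interval they are continuous, and their arguments lie in a fixed compact subset of $[0,\pi)$. Coercivity follows as in \eqref{sector}.

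\subsection{A neutral coated ball}

We add a dispersive material to the coating of a Hashin--Shtrikman sphere, in such a way that its potential in a uniform field does not change.

\begin{Lem}\label{Lcell}
Let $B$ be the unit ball and $0<\vartheta\le\vartheta'<1$. Let $b=\varepsilon$ for $|x|<r_0=\vartheta^{1/d}$ and $b=1$ for $r_0<|x|<1$. There are a real symmetric field $\BA\ge0$, zero for $|x|<r_0$, and Lipschitz functions $U_e$, linear in $e\in\C^d$ and equal to $e\cdot x$ on $\partial B$, such that
\begin{equation}\label{neutral}
\int_B(b\BI+s\BA)\nabla U_e\cdot\overline{\nabla v}=\big[1+(1+s)\HS(\vartheta)\big]\int_Be\cdot\overline{\nabla v}
\end{equation}
for all $s\in\C$ and $v\in H^1(B)$. Moreover $|\BA|\le C$ and $|\nabla U_e|\le C|e|$, with $C=C(d,\varepsilon,\vartheta')$.
\end{Lem}

\begin{proof}
Write $r=|x|$, $\hat x=x/r$, $\kappa=\HS(\vartheta)/d$ and $c_0=d/[d+(1-\vartheta)(\varepsilon-1)]$. Let $U_e=\phi(r)\,\hat x\cdot e$, where
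\[
\phi(r)=c_0r\quad(r\le r_0),\qquad \phi(r)=(1+\kappa)r-\kappa r^{1-d}\quad(r_0\le r\le1).
\]
Both $\phi$ and $b\phi'$ are continuous at $r_0$, and $\phi(1)=1$, $\phi'(1)=1+\HS(\vartheta)$. So $\nabla\cdot b\nabla U_e=0$, and Green's formula gives \eqref{neutral} for $s=0$.

In the coating, $\psi=r^{d-1}\phi'$ is positive and satisfies $\psi'=(d-1)r^{d-3}\phi>0$. Define there
\[
\BA=c\Big[\BI-\frac{\psi(r_0)}{\psi(r)}\,\hat x\otimes\hat x\Big]\ge0,\qquad c=\frac{\HS(\vartheta)}{\psi(1)-\psi(r_0)} .
\]
Then $\nabla\cdot\BA\nabla U_e=c\,r^{1-d}[\psi'-(d-1)r^{d-3}\phi]\,\hat x\cdot e=0$. The normal component of $\BA\nabla U_e$ is $0$ at $r=r_0$ and $\HS(\vartheta)\,\hat x\cdot e$ at $r=1$. This gives the term in $s$ of \eqref{neutral}.

The bounds follow from $c_0r\le\phi\le r$, $\kappa/\vartheta\le(\varepsilon-1)/d$ and $\psi(1)-\psi(r_0)\ge c_0(1-r_0^{d-1})$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

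The lower bound is \eqref{lower}. For the upper bound we need an estimate that is uniform over all surface potentials. We get it by making the coated balls small compared with their distance to $\partial\Omega$, and letting their cores fade out slowly near $\partial\Omega$. Fix $s(\omega)$ as in Subsec.~\ref{sec:law}. Constants $C$ below are independent of $\delta$, $V$ and $\omega\in[\omega_-,\omega_+]$.

\step{Step 1: The device}
Let $\delta$ be small and $\chi=\chi_\delta$. By interior estimates, $|\nabla u_V|^2\le K_\delta G(V)$ on the support of $\chi$, for some $K_\delta\ge1$. By Vitali's covering theorem, there are finitely many disjoint closed balls $B_k=\overline{B(x_k,r_k)}\subset\{\chi>0\}$, with $r_k\le\delta\rho(x_k)$, which cover $\{\chi>0\}$ up to a set $N$ of measure at most $\delta^2/K_\delta$. Thus
\begin{equation}\label{small}
\int_N|\nabla u_V|^2\le\delta^2G(V),\qquad |\chi-\chi(x_k)|\le\delta\ \text{ on }B_k .
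\end{equation}
Let $\Theta:[0,\varepsilon-1]\to[0,1]$ be the inverse of the increasing function $\HS$. The function $\lambda\mapsto\sum_k\Theta(\lambda\chi(x_k))|B_k|$ is continuous and increasing, and tends to $\Theta(\lambda)|\Omega|$ as $\delta\to0$. So for small $\delta$ it equals $\theta|\Omega|$ at some $\lambda=\lambda_\delta$, and $\lambda_\delta\to\HS(\theta)$.

Fill $B_k$ with a rescaled copy of the medium $b\BI+s(\omega)\BA$ of Lemma \ref{Lcell}, with $\vartheta=\Theta(\lambda\chi(x_k))$. Leave vacuum elsewhere. The cores form an obstacle of volume $\theta|\Omega|$. The device has the form \eqref{device} with $\BA_2=0$. Its permittivity $\eps$ is bounded and coercive on the interval, uniformly in $\delta$.

\step{Step 2: An approximate solution}
Let $e_k$ be the mean of $\nabla u_V$ on $B_k$, and let $g=\nabla u_V-e_k$ on $B_k$, $g=0$ elsewhere. Poincar\'e's inequality and the interior estimates for harmonic functions give
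\[
\|g\|_2^2\le C\delta^2\int_\Omega\rho^2|\nabla^2u_V|^2\le C\delta^2G(V).
\]
Define $\tilde u=u_V+r_k(U_{e_k}(y)-e_k\cdot y)$ on $B_k$, where $y=(x-x_k)/r_k$, and $\tilde u=u_V$ elsewhere. Then $\tilde u\in H^1(\Omega)$ has trace $V$, and $\nabla\tilde u=(\nabla U_{e_k})(y)+g$ on $B_k$. Put $p=\lambda(1+s(\omega))$. The bracket in \eqref{neutral} equals $1+p\chi(x_k)$ for the ball $B_k$. Hence, by \eqref{small} and the bound on $g$,
\begin{equation}\label{approx}
\Big|\int_\Omega\eps\nabla\tilde u\cdot\overline{\nabla v}-\int_\Omega(1+p\chi)\nabla u_V\cdot\overline{\nabla v}\Big|\le C\delta\,G(V)^{1/2}\|\nabla v\|_2,\qquad v\in H^1(\Omega).
\end{equation}

\step{Step 3: The error}
If $v\in H_0^1(\Omega)$, then $\nabla u_V$ is orthogonal to both $\nabla v$ and $\nabla(\chi v)$. The second integral in \eqref{approx} then equals $-p\int\overline v\,\nabla\chi\cdot\nabla u_V$, which by \eqref{hardy} is at most $C\delta\,G(V)^{1/2}\|\nabla v\|_2$ in modulus. By coercivity, the true solution $u$ satisfies $\|\nabla(u-\tilde u)\|_2\le C\delta\,G(V)^{1/2}$. Since $\Lambda_{\eps}(V)=\int\eps\nabla u\cdot\overline{\nabla u_V}$, taking $v=u_V$ in \eqref{approx} gives
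\[
\Big|F_V(\omega)-p\int_\Omega\chi|\nabla u_V|^2\Big|\le C\delta\,G(V).
\]
By \eqref{mod}, $\eta\le\lambda_\delta\tilde\beta+C\delta$. Let $\delta\to0$ and then $\tilde\beta\to\beta$. \qed

\section{Cloaking a prescribed obstacle}\label{sec:fix}

In this section the hypotheses of Theorem \ref{T3} are in force.

\subsection{Adding a nonlocal form to the DtN map}

For a real kernel $k$ on $\partial\Omega\times\partial\Omega$, put
\[
Q_k(V)=\frac12\iint k(x,y)\,|V(x)-V(y)|^2\,\md S_x\,\md S_y .
\]
The next proposition is proved in the Appendix.

\begin{Pro}\label{Pwire}
Let $k_1,k_2\ge0$ be bounded and measurable, let $\Sigma\subset\C^+$ be compact, and let $\delta>0$. There are bounded scalar functions $A_1,A_2\ge0$, zero on $\CO$, such that
\[
\big\|\Lambda_{\eps_\infty+(sA_1+A_2)\BI}-\Lambda_{\eps_\infty}-sQ_{k_1}-Q_{k_2}\big\|_G\le\delta\qquad\text{for all }s\in\Sigma .
\]
\end{Pro}

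Use $\BA_j=A_j\BI$ in \eqref{device} and take $\xi$ large. The DtN map depends continuously on a coercive coefficient in $L^\infty$, so we get a regular isotropic cloak with
\begin{equation}\label{real}
\big|F_V(\omega)-D(V)-s(\omega)Q_{k_1}(V)-Q_{k_2}(V)\big|\le2\delta\,G(V)
\end{equation}
for all $V$ and all $\omega\in[\omega_-,\omega_+]$.

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Take $k_2=0$. For a given nonconstant $V$, let $k_1$ be the constant for which $Q_{k_1}(V)=D(V)$. By \eqref{real} and \eqref{mod}, $\|F_V\|_\infty\le\tilde\beta D(V)+2\delta G(V)$. Theorem \ref{T2} gives the matching lower bound.

On the affine data $V=e\cdot x$, the form $D$ is given by a real positive definite matrix, and $Q_k$ by the matrix $\frac12\iint k\,(x-y)\otimes(x-y)$. As $k\ge0$ ranges over bounded kernels, the latter matrices form a convex cone. Its closure contains every $v\otimes v$, because $\partial\Omega$ has chords in every direction. The cone therefore contains every positive definite matrix. So one can choose $k_1$ with $Q_{k_1}=D$ on all affine data, and conclude as before.
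\end{proof}

\begin{Lem}\label{Lker}
There is a real symmetric kernel $k$ with $D=Q_k$ and $|k|\le C\tau$, where $C$ depends only on $\Omega$ and $\operatorname{dist}(\CO,\partial\Omega)$.
\end{Lem}

\begin{proof}
Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $\overline\CO$. For real $V$, extend $v=\zeta u_V$ by zero. Poisson's formula gives $\|v\|_{C^2(\R^d)}\le C\|V\|_{L^1}$. With $U=x+W$ as in Lemma \ref{LHS}, the function $w=u_V-v+v\circ U$ has trace $V$ and equals $v\circ U$ near $\CO$. Moreover,
\[
|\nabla(w-u_V)|\le C\|V\|_{L^1}(|\nabla W|+|W|).
\]
By the Dirichlet principle, Poincar\'e's inequality and \eqref{trace},
\[
D(V)\le\|\nabla(w-u_V)\|_2^2+\int_\CO(\eps_{\rm ob}-\BI)\nabla w\cdot\nabla w\le C\|V\|_{L^1}^2\sum_iD(x_i)\le C\tau\|V\|_{L^1}^2 .
\]
As $D\ge0$, the associated bilinear form is bounded on $L^1\times L^1$. It therefore has a real symmetric kernel $-k$ with $|k|\le C\tau$. It annihilates constants, so $\int k(x,y)\,\md S_y=0$ and $D=Q_k$.
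\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Let $k=k_+-k_-$ be the kernel of Lemma \ref{Lker}, and take $k_1=k_+$, $k_2=k_-$ in \eqref{real}. Since $D+sQ_{k_+}+Q_{k_-}=(1+s)Q_{k_+}$, we obtain
\[
\eta_*\le\beta\,\|Q_{k_+}\|_G .
\]
The trace and Poincar\'e inequalities give $\|Q_{k_+}\|_G\le C\tau$.

For the other bound we use the Douglas formula, proved by Doob \cite{Doob} for general domains. For a smooth bounded domain it states that $G=Q_{K}$ on $H^{1/2}(\partial\Omega)$, with a symmetric kernel $K\ge0$. Hence $\Lambda_{\eps_\infty}=Q_{K+k}$. Let $V,V'\ge0$ be smooth with disjoint supports. Taking the absolute value of the minimizer for $V-V'$ shows that $\Lambda_{\eps_\infty}(V+V')\le\Lambda_{\eps_\infty}(V-V')$, that is, $\iint(K+k)V(x)V'(y)\ge0$. So $K+k\ge0$ almost everywhere. Since also $K+k\ge k$, we have $k_+\le K+k$. Therefore $Q_{k_+}\le\Lambda_{\eps_\infty}\le(1+\tau)G$.
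\end{proof}

\subsection{The lower bound is not always attained}

The obstruction is the maximum principle. At imaginary frequencies, a thin cloak acts on the boundary like a network with nonnegative conductances.

\begin{Lem}\label{Lthin}
Let $\Ba\ge\BI$ be bounded, real and symmetric. Let each $\Ba_n$ be real and bounded, with symmetric part at least $\BI$, and equal to $\Ba$ on $\{\rho>1/n\}$. Let $V,W\ge0$ be smooth with disjoint supports. If $\Lambda_{\Ba_n}(V)$ and $\Lambda_{\Ba_n}(W)$ are bounded, then
\[
\limsup_n\Lambda_{\Ba_n}(V,W)\le\Lambda_\Ba(V,W).
\]
\end{Lem}

\begin{proof}
Let $\epsilon>0$ and $Z=\epsilon W-V$. The solutions $u_n$ for $\Ba_n$ with trace $Z$ are bounded in $H^1(\Omega)$. They converge weakly to the solution $u$ for $\Ba$. Let $w$ be a real extension of $\epsilon W$, and $\chi=\chi_\delta$. The function $(1-\chi)u_n^++\chi w$ has trace $\epsilon W$. So for large $n$,
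\[
\epsilon\Lambda_{\Ba_n}(Z,W)=\int(1-\chi)\Ba_n\nabla u_n\cdot\nabla u_n^++\int\chi\,\Ba\nabla u_n\cdot\nabla w+\int(w-u_n^+)\,\Ba\nabla u_n\cdot\nabla\chi .
\]
The first term is nonnegative. The third is $O(\delta)$ by \eqref{hardy}. Letting $n\to\infty$ and then $\delta\to0$ gives $\liminf\Lambda_{\Ba_n}(Z,W)\ge\Lambda_\Ba(Z,W)$. Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(c)]
We build a domain whose boundary behaves like two small electrodes and a ground. The notations $o(\cdot)$ and $O(\cdot)$ refer to $r\to0$.

\step{Step 1: Two small electrodes}
Let $B$ be the unit ball of $\R^3$, let $p_1=(3,0,0)$, $p_2=(4,0,0)$, and let $N_i=|x-p_i|^{-1}$. The matrix $\mathbf m$ with entries $m_{ij}=\int_B\nabla N_i\cdot\nabla N_j$ is positive definite, with $m_{12}>0$ and $m_{11}>m_{22}$. Its largest eigenvalue $\lambda$ is thus simple, with a unit eigenvector $v$ such that $v_1>v_2>0$. Putting $\mathbf d=\mathbf m/\lambda$ and $w=(v_2,-v_1)$, we have
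\[
\BI-\mathbf d=\gamma_0\,w\otimes w,\qquad\gamma_0>0 .
\]
Let $\Omega'_r$ be the ball $B(0,1/r)$ with the closed balls of radius $r$ about $p_1$ and $p_2$ removed. Its boundary consists of the outer sphere $\Gamma_0$ and two spheres $\Gamma_1,\Gamma_2$. Let $u_i$ be harmonic, equal to $1$ on $\Gamma_i$ and to $0$ on the other two spheres. By the maximum principle, $|u_i-rN_i|\le Cr^2(1+N_1+N_2)$ for $i=1,2$. Computing the fluxes on spheres of radius $1/4$, we get for $i,j\in\{1,2\}$
\begin{equation}\label{el1}
\int_{\Omega'_r}\nabla u_i\cdot\nabla u_j=4\pi r(\delta_{ij}+o(1)),\qquad\int_B\nabla u_i\cdot\nabla u_j=r^2(m_{ij}+o(1)).
\end{equation}
We claim that, uniformly over harmonic functions $u$ of finite energy,
\begin{equation}\label{el2}
\int_B|\nabla u|^2\le\frac{(\lambda+o(1))\,r}{4\pi}\int_{\Omega'_r}|\nabla u|^2 .
\end{equation}
On the span of $u_1,u_2$ this follows from \eqref{el1}. Suppose that $u$ has energy $1$ and is orthogonal in energy to $u_1,u_2$, so that it has no flux through any $\Gamma_i$. Interior estimates give $|\nabla u|\le Cr^{-3/2}$ on the spheres $|x-p_i|=2r$, and $|\nabla u|\le Cr^{3/2}$ on $|x|=1/(2r)$. Apply Green's representation formula between these three spheres. We may subtract a constant from $u$ on each sphere, and the single layers have zero total charge. This gives $|\nabla u|\le Cr^{3/2}$ on $B$, and \eqref{el2} follows.

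\step{Step 2: The domain and the obstacle}
Join $\Gamma_1$ and $\Gamma_2$ to $\Gamma_0$ by two segments parallel to the $x_2$-axis. Remove thin tubes around them from $\Omega'_r$ and round the corners. The result is a smooth domain $\Omega_r$ with connected boundary. Before choosing the tubes, fix smooth $\phi_0,\phi_1,\phi_2\ge0$ on $\overline{\Omega'_r}$ with disjoint supports and $\phi_i=1$ on $\Gamma_i$. Let $V_i$ be the trace of $\phi_i$ on $\partial\Omega_r$, and let $Z=1-V_0-V_1-V_2$.

Segments have zero capacity. So as the tubes shrink, $u_{V_i}$ converges in energy to $u_i$. Segments are also removable for harmonic functions of finite energy. By a normal families argument, the upper limit of the best constant in \eqref{el2} for $\Omega_r$ is therefore at most that for $\Omega'_r$. We choose the tubes so thin that \eqref{el1} and \eqref{el2} hold in $\Omega_r$, with $u_{V_i}$ in place of $u_i$, and that $G(Z)=o(r)$.

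Let $a=1+r^3+r1_B$ and $D_a=\Lambda_{a\BI}-G$. For real $V$,
\[
\int(1-a^{-1})|\nabla u_V|^2\le D_a(V)\le\int(a-1)|\nabla u_V|^2 .
\]
The right inequality is the Dirichlet principle. The left one follows by integrating $a|\nabla u|^2\ge2\nabla u\cdot\nabla u_V-a^{-1}|\nabla u_V|^2$. Consequently, for $i,j\in\{1,2\}$,
\begin{equation}\label{el3}
D_a(V_i,V_j)=\lambda r^3(d_{ij}+o(1)),\qquad \|D_a\|_G=(1+o(1))\frac{\lambda r^2}{4\pi}.
\end{equation}
Let $\CO_{r,n}=\{x\in\Omega_r:\rho(x)>1/n\}$, with permittivity $a$. For this obstacle $\tau\le\|D_a\|_G$, and $D(V)\to D_a(V)$ as $n\to\infty$.

\step{Step 3: Consequences of equality}
Suppose that $\eta_*=\beta\tau$ for all these obstacles. Then each has a passive cloak with $\eta\le\beta\mu_r$, where $\mu_r=(1+r)\|D_a\|_G$. Let $t=-y^2<0$. By Lemma \ref{Lst} and Proposition \ref{Pext}(ii),
\begin{equation}\label{el4}
D(V)\le F_V(\ii y)\le\mu_rf(t)\,G(V)\qquad\text{for all real }V .
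\end{equation}
Let $\BM_{r,n}(t)$ be the symmetric $2\times2$ matrix of the quadratic form $c\mapsto F_{c_1V_1+c_2V_2}(\ii y)/(\lambda r^3)$. Let $n\to\infty$ and then $r\to0$, along subsequences for which these matrices converge at every rational $t<0$. Only such $t$ are used from now on. The limit $\BM(t)$ has three properties.
\begin{itemize}
\item[(1)] $\mathbf d\le\BM(t)\le f(t)\BI$, by \eqref{el1}, \eqref{el3} and \eqref{el4}.
\item[(2)] For each unit vector $c\in\R^2$, $\Delta_c(t)=\log[f(t)/(\BM(t)c\cdot c)]$ satisfies \eqref{harnack}. This is the limit of Proposition \ref{Pext}(ii) with $m=\mu_rG(c_1V_1+c_2V_2)$.
\item[(3)] The matrix $\mathbf Y(t)=\BM(t)-\mathbf d$ satisfies $Y_{12}\le0$ and $Y_{11}+Y_{12}\ge0$.
\end{itemize}
To prove (3), let $Y$ be the symmetric part of the real bilinear form $\Lambda_{\eps(\cdot,\ii y)}-\Lambda_{a\BI}$. By \eqref{el4}, Lemma \ref{Lthin} applies with the arguments in either order. It gives $\limsup_nY(V_1,V_j)\le0$ for $j=0,2$. The case $j=2$ is the first inequality. Since $Y(V_1,1)=0$,
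\[
Y(V_1,V_1)+Y(V_1,V_2)=-Y(V_1,V_0)-Y(V_1,Z).
\]
By \eqref{el3}, \eqref{el4} and the Cauchy--Schwarz inequality, $|Y(V_1,Z)|\le C(t)\,r^2\sqrt{G(V_1)G(Z)}=o(r^3)$. This gives the second inequality.

\step{Step 4: The contradiction}
By (1), $\Delta_v(t')\le\log f(t')$, which tends to $0$ as $t'\to-\infty$. So $\Delta_v\equiv0$ by (2). The nonnegative matrix $f(t)\BI-\BM(t)$ therefore annihilates $v$, and equals $\gamma(t)\,w\otimes w$ with $\gamma(t)\ge0$. Hence
\[
\mathbf Y(t)=(f(t)-1)\BI+(\gamma_0-\gamma(t))\,w\otimes w .
\]
The inequality $Y_{12}\le0$ gives $\gamma\le\gamma_0$. As $t'\to0$ we have $f(t')\to\infty$, so
\[
\Delta_w(t')=-\log\big(1-\gamma(t')/f(t')\big)\to0 .
\]
By (2) again, $\Delta_w\equiv0$, that is, $\gamma\equiv0$. But then
\[
Y_{11}+Y_{12}=f(t)-1-\gamma_0v_2(v_1-v_2),
\]
which is negative for large $|t|$. This contradicts (3).
\end{proof}

\appendix
\section{Appendix: Proof of Proposition \ref{Pwire}}

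We replace the two nonlocal forms by a finite network of electrodes and wires near $\partial\Omega$. For a bounded form $\CE$ on $H^1(\Omega)$ that is coercive on $H^1_0(\Omega)$, let $\Lambda[\CE]$ be the boundary form defined from $\CE$ as in Sec.~\ref{sec:prel}.

\step{Step 1: Moving the forms off the boundary}
For small $h\ge0$ and $x\in\partial\Omega$, let $T_hu(x)=u(x-h\mathbf n(x))$, where $\mathbf n$ is the outward normal. Put
\[
\CE^h_s(u)=\int_\Omega\eps_\infty\nabla u\cdot\overline{\nabla u}+sQ_{k_1}(T_hu)+Q_{k_2}(T_hu).
\]
Then $\Lambda[\CE^0_s]=\Lambda_{\eps_\infty}+sQ_{k_1}+Q_{k_2}$. Since $\|T_hu-T_0u\|_{L^2(\partial\Omega)}\le C\sqrt h\,\|\nabla u\|_2$, we have $|\CE^h_s(u)-\CE^0_s(u)|\le C\sqrt h\,\|\nabla u\|_2^2$. These forms are uniformly coercive, as in \eqref{sector}. So $\|\Lambda[\CE^h_s]-\Lambda[\CE^0_s]\|_G\to0$ uniformly on $\Sigma$.

It thus suffices to approximate $\Lambda[\CE^h_s]$ for a fixed small $h>0$. The layer $L=\{h/2<\rho<2h\}$ is then connected, and $\overline L$ does not meet $\overline\CO$. In Steps 2 and 3, $s$ is real and positive, and $V$ is real and smooth.

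\step{Step 2: Electrodes}
For $l\ll h$, take a maximal $l$-separated set $\{q_i\}\subset\partial\Omega$, with Voronoi cells $P_i\subset\partial\Omega$. Let $B_i$ be the ball of radius $l/8$ about $q_i-h\mathbf n(q_i)$. The doubled balls $2B_i$ are disjoint. Let $u_i$ be the mean of $u$ on $B_i$, and $\Pi_lu=\sum_iu_i1_{P_i}$. The trace and Poincar\'e inequalities on balls of radius $Cl$, which have bounded overlap, give
\[
\|\Pi_lu-T_hu\|_{L^2(\partial\Omega)}^2\le Cl\,\|\nabla u\|_2^2 .
\]
Define $\CE^{h,l}_s$ like $\CE^h_s$, with $\Pi_l$ in place of $T_h$. The two forms differ by at most $C\sqrt l\,\|\nabla u\|_2^2$.

Let $X_l\subset H^1(\Omega)$ consist of the functions that are constant on each $B_i$. With standard cutoffs $\zeta_i$ equal to $1$ on $B_i$ and supported in $2B_i$, the function $u+\sum_i\zeta_i(u_i-u)$ lies in $X_l$. Its squared distance from $u$ in $H^1$ is at most $C\int_{\cup2B_i}|\nabla u|^2$, which tends to $0$ with $l$. Therefore
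\begin{equation}\label{net}
\min\{\CE^{h,l}_s(u):u\in X_l,\ u|_{\partial\Omega}=V\}\longrightarrow\Lambda[\CE^h_s](V)\qquad(l\to0).
\end{equation}
The nonlocal part of $\CE^{h,l}_s$ is a finite sum $\sum_es_ew_e|u_i-u_m|^2$ over edges $e=(i,m,j)$, $j=1,2$. Here $w_e>0$, and $s_e=s$ if $j=1$, $s_e=1$ if $j=2$.

\step{Step 3: Wires}
Fix $l$. For each edge choose a smooth simple arc in $L$, of length $\ell_e$, from $\partial B_i$ to $\partial B_m$. We take it radial near its ends and otherwise disjoint from the closed balls. Since $d\ge3$, the arcs can be chosen pairwise disjoint. Prolong each arc slightly into its two balls. Near the arc, let $\sigma$ be the arclength coordinate of the closest point, with $\sigma=0$ and $\sigma=\ell_e$ at the original ends.

Let $\mathcal T_e$ be the tube of radius $\epsilon$ on which $-2\epsilon<\sigma<\ell_e+2\epsilon$, and let $\alpha_\epsilon$ be the area of its cross-section. Define
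\[
A_1=\sum_{e:\,j=1}\frac{w_e\ell_e}{\alpha_\epsilon}1_{\mathcal T_e},\qquad A_2=\sum_{e:\,j=2}\frac{w_e\ell_e}{\alpha_\epsilon}1_{\mathcal T_e}+\epsilon^{-d-1}\sum_i1_{B_i}.
\]
We claim that as $\epsilon\to0$, $\Lambda_{\eps_\infty+(sA_1+A_2)\BI}(V)$ tends to the minimum in \eqref{net}.

For the upper bound, let $u$ attain that minimum. It is bounded, by truncation. Near the arc $e$ put $g_e=u_i+(u_m-u_i)\min\{1,\sigma_+/\ell_e\}$, which agrees with $u$ on the two balls. Arcs have zero capacity for $d\ge3$. So there are cutoffs $0\le\zeta_e\le1$, equal to $1$ on $\mathcal T_e$, with supports shrinking to the arc and $\|\zeta_e\|_{H^1}\to0$. The functions $u+\sum_e\zeta_e(g_e-u)$ converge to $u$ in $H^1$, are constant on the balls, and equal $g_e$ on $\mathcal T_e$. Their energies tend to $\CE^{h,l}_s(u)$.

For the lower bound, the minimizers $u^\epsilon$ have bounded energy. Along a subsequence they converge weakly to some $u$ with trace $V$. Since $\int_{B_i}|\nabla u^\epsilon|^2\le C\epsilon^{d+1}$, we have $u\in X_l$. The end piece $\{-2\epsilon<\sigma<-\epsilon\}$ of $\mathcal T_e$ lies in $B_i$ and has volume of order $\epsilon^d$. By Poincar\'e's inequality in $B_i$, the mean of $u^\epsilon$ on this piece is within $C\sqrt\epsilon$ of its mean on $B_i$, and so tends to $u_i$. The same holds at the other end. Integrating along the tube and using the Cauchy--Schwarz inequality, we get
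\[
\liminf_{\epsilon\to0}\frac{\ell_e}{\alpha_\epsilon}\int_{\mathcal T_e}|\nabla u^\epsilon|^2\ge|u_i-u_m|^2 .
\]
Weak lower semicontinuity of $\int\eps_\infty\nabla u\cdot\nabla u$ completes the proof of the claim.

\step{Step 4: Complex $s$ and convergence in norm}
A diagonal argument gives $A_1^n,A_2^n$, supported in $\overline L$, with the following property. The forms $\Lambda_n(s)=\Lambda_{\eps_\infty+(sA^n_1+A^n_2)\BI}$ converge to $\Lambda[\CE^h_s]$ for all rational $s>0$ and all $V$ in a countable dense additive group of real smooth functions.

Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $\overline\CO\cup\overline L$, and put $JV=\nabla(\zeta u_V)$. By interior estimates, $J:H^{1/2}(\partial\Omega)\to L^2(\Omega)^d$ is compact. Let $s\in\C\setminus(-\infty,0]$. Let $\CE$ be either $\CE^h_s$ or the energy form defining $\Lambda_n(s)$. Write the solution with trace $V$ as $(1-\zeta)u_V+v$, with $v\in H_0^1(\Omega)$. The first term vanishes near $\overline\CO\cup\overline L$, so
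\[
\CE(v,\phi)=\int JV\cdot\overline{\nabla\phi}\quad\big(\phi\in H_0^1(\Omega)\big),\qquad
\Lambda[\CE](V,W)-G(V,W)=\int(JV-\nabla v)\cdot\overline{JW}.
\]
By \eqref{sector}, $\|\nabla v\|_2\le\|JV\|_2/\cos(\frac12\arg s)$. Hence
\begin{equation}\label{comp}
\big|\Lambda_n(s)(V,W)-\Lambda[\CE^h_s](V,W)\big|\le\frac{2\,\|JV\|_2\,\|JW\|_2}{\cos(\frac12\arg s)}.
\end{equation}
The difference on the left is analytic in $s$. By polarization, density and Vitali's convergence theorem, it tends to $0$ uniformly on $\Sigma$ for each pair $V,W$. Work on the space of potentials with zero mean, with norm $G^{1/2}$. Since $J$ is compact, there are finite rank orthogonal projections $P$ for which $J(I-P)$ has arbitrarily small norm. The convergence is uniform on the unit ball of the range of $P$, and \eqref{comp} controls the remainder. Thus $\|\Lambda_n(s)-\Lambda[\CE^h_s]\|_G\to0$ uniformly on $\Sigma$. \qed

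\begin{thebibliography}{99}

\bibitem{AE} A.~Al\`u and N.~Engheta. Achieving transparency with plasmonic and metamaterial coatings. \emph{Phys. Rev. E}, 72:016623, 2005.

\bibitem{BLG} A.~Bernland, A.~Luger, and M.~Gustafsson. Sum rules and constraints on passive systems. \emph{J. Phys. A}, 44:145205, 2011.

\bibitem{CS} M.~Camar-Eddine and P.~Seppecher. Closure of the set of diffusion functionals with respect to the Mosco-convergence. \emph{Math. Models Methods Appl. Sci.}, 12:1153--1176, 2002.

\bibitem{CM} M.~Cassier and G.~W. Milton. Bounds on Herglotz functions and fundamental limits of broadband passive quasistatic cloaking. \emph{J. Math. Phys.}, 58:071504, 2017.

\bibitem{CMW} M.~Cassier, G.~W. Milton, and A.~Welters. Broadband quasistatic passive cloaking: bounds and limitations in the near-field regime. arXiv:2601.02169, 2026.

\bibitem{Doob} J.~L. Doob. Boundary properties of functions with finite Dirichlet integrals. \emph{Ann. Inst. Fourier}, 12:573--621, 1962.

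\bibitem{FKR} D.~Faraco, Y.~Kurylev, and A.~Ruiz. G-convergence, Dirichlet to Neumann maps and invisibility. arXiv:1311.5466, 2013.

\bibitem{GT} F.~Gesztesy and E.~Tsekanovskii. On matrix-valued Herglotz functions. \emph{Math. Nachr.}, 218:61--138, 2000.

\bibitem{GLU} A.~Greenleaf, M.~Lassas, and G.~Uhlmann. On nonuniqueness for Calder\'on's inverse problem. \emph{Math. Res. Lett.}, 10:685--693, 2003.

\bibitem{Has} H.~Hashemi, C.-W. Qiu, A.~P. McCauley, J.~D. Joannopoulos, and S.~G. Johnson. A diameter--bandwidth product limitation of isolated-object cloaking. arXiv:1203.2190, 2012.

\bibitem{HS} Z.~Hashin and S.~Shtrikman. A variational approach to the theory of the effective magnetic permeability of multiphase materials. \emph{J. Appl. Phys.}, 33:3125--3131, 1962.

\bibitem{KM} H.~Kang and G.~W. Milton. Bounds on the volume fractions of two materials in a three dimensional body from boundary measurements by the translation method. arXiv:1206.0631, 2012.

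\bibitem{LSS} \O.~Lind-Johansen, K.~Seip, and J.~Skaar. The perfect lens on a finite bandwidth. \emph{J. Math. Phys.}, 50:012908, 2009.

\bibitem{MM} O.~D. Miller and F.~Monticone. Fundamental limits in photonics and electromagnetics: a tutorial. arXiv:2605.24738, 2026.

\bibitem{Mil} G.~W. Milton. Universal bounds on the electrical and elastic response of two-phase bodies and their application to bounding the volume fraction from boundary measurements. arXiv:1105.0954, 2011.

\bibitem{MA} F.~Monticone and A.~Al\`u. Invisibility exposed: physical bounds on passive cloaking. \emph{Optica}, 3:718--724, 2016.

\bibitem{PSS} J.~B. Pendry, D.~Schurig, and D.~R. Smith. Controlling electromagnetic fields. \emph{Science}, 312:1780--1782, 2006.

\bibitem{Str} B.~Strekha et al. Limitations on bandwidth-integrated passive cloaking. arXiv:2408.00710, 2024.

\end{thebibliography}

\end{document}
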